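\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{On the largest canonical correlation coefficients between the past and the future of a high-dimensional time series: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A low rank state-space signal is observed in white Gaussian noise, and the dimension grows in proportion to the sample size. Tieplova and Loubaton determined how many sample canonical correlation coefficients between the past and the future leave the bulk, and found their limits. We give a short self-contained proof of their theorem. The coefficients above a threshold are counted by the negative eigenvalues of a Hermitian matrix that is quadratic in the data. One Gaussian integration by parts controls the noise part of this matrix. The Schur complement of the noise part is, asymptotically, a multiple of the same matrix for a time series of fixed dimension, at another threshold. The theorem thereby reduces to the law of large numbers.
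\end{abstract}

\section{Introduction}

\subsection{The addressed problem and the results.}

Consider the $M$--dimensional time series
\[
y_n=u_n+v_n,\qquad u_n=C_Nx_n+D_Ni_n,\qquad x_{n+1}=Ax_n+Bi_n,
\]
where $v$ is a Gaussian white noise, the input $i_n$ has dimension $K$ and the state $x_n$ has dimension $P$. Put $y_n^L=(y_n^T,\ldots,y_{n+L-1}^T)^T$ and form the $ML\times N$ block-Hankel matrices
\[
Y_p=(y_1^L,\ldots,y_N^L),\qquad Y_f=(y_{L+1}^L,\ldots,y_{L+N}^L).
\]
The sample canonical correlation coefficients $\sigma_1(y)\ge\sigma_2(y)\ge\cdots$ are the singular values of
$(Y_fY_f^*)^{-1/2}Y_fY_p^*(Y_pY_p^*)^{-1/2}$, followed by zeros. Their squares are the eigenvalues of $\Pi_p\Pi_f$, where $\Pi_p,\Pi_f$ are the orthogonal projections on the ranges of $Y_p^*,Y_f^*$.

Suppose that $ML/N\to c_*\in(0,1)$. The main theorem of Tieplova and Loubaton \cite[Theorem III.2]{TL} describes the eigenvalues of $\Pi_p\Pi_f$ beyond $4c_*(1-c_*)$, and so tells when counting them estimates $P$ consistently. We restate and prove it in full as Theorem \ref{th:main}. The separate study in \cite{TL} of the unnormalized autocovariance matrix is not our subject.

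The proof has three steps.
\begin{enumerate}
\item The number of $\sigma_k(y)$ above $\sigma$ is the number of negative eigenvalues of a Hermitian matrix $H_y(\sigma)$, quadratic in the data.
\item A change of coordinates splits $y$ into a series $\tilde y$ of dimension $P+K$ and an independent pure noise $\xi$. We study $H_\xi(\sigma)$ by a single integration by parts.
\item If $c_*<1/2$, the Schur complement of $H_\xi(\sigma)$ in $H_y(\sigma)$ is close to a positive multiple of $H_{\tilde y}(\tau)$, where $\sigma=(1-c_*)\tau+c_*/\tau$. The outliers of $y$ are thus the images under this map of the large coefficients of $\tilde y$.
\end{enumerate}

\subsection{On the literature.}

The only earlier proof that we know is that of \cite{TL}. It works with the non-Hermitian resolvent of a product of two projections. The projections are not smooth functions of the data, so a regularization factor is carried through a coupled system of Gaussian identities. The proof then requires the theorem of \cite{L} on block-Hankel singular values, the test function estimates of \cite{HT}, further resolvent calculations for the blocks of a determinant, a stability argument for the zeros of that determinant, and a separate discussion of repeated signal eigenvalues. None of these is needed below. We keep from \cite{TL} the use of the two Gaussian tools of \cite{PS} and of two symmetries of the noise, modulation and time reversal.

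The bulk distribution was found in \cite{W} for independent samples and in \cite{TLP} for the past and the future of a white noise; we do not use it. For independent samples, the map giving the outliers is due to Bao, Hu, Pan and Zhou \cite{BHPZ}. Bykhovskaya and Gorin \cite{BG} separate signal coordinates from noise coordinates, as we do, and allow serial dependence in one or the other, but not in both. The matrix $H_y(\sigma)$ is classical in canonical analysis. For independent samples, it underlies the linearization of \cite{Y,MY}, and its spectrum at a fixed parameter is studied in \cite{DHL}.

Three devices in our treatment of the noise are borrowed, although we prove what we use. Spectral gaps are detected by increasing branches of an inverse Stieltjes transform, as in \cite{SC}. An error of order $N^{-2}$ is absorbed in the spectral parameter, as in \cite{HT}. Eigenvalues are counted with the product kernel of \cite{BS}.

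\subsection{Assumptions, notations and basic tools.}

\noindent\textbf{Assumptions.} These are the hypotheses of \cite{TL}.
\begin{itemize}
\item[(A1)] $K$, $P$ and $L\ge P$ are fixed, and $ML/N\to c_*\in(0,1)$. The $v_n$ are i.i.d. $\mathcal N_c(0,R_N)$ and independent of the signal. The norms of $R_N$ and $R_N^{-1}$ are bounded.
\item[(A2)] $(i_n)$ is a white noise with covariance $I_K$, and $A$ has spectral radius less than $1$. Neither $(i_n)$ nor $A,B$ depend on $N$, and the norms of $C_N,D_N$ are bounded. The empirical autocovariances of $(x_n,i_n)$ at lags less than $2L$ converge almost surely to the true ones.
\item[(A3)] The matrix $\ex(u_n^Lu_n^{L*})$ has constant rank $r$. Write it as $\Theta_N\Delta_N^2\Theta_N^*$, with $\Theta_N^*\Theta_N=I_r$ and $\Delta_N>0$ diagonal, and put $R_{f|p}=\ex(u_{n+L}^Lu_n^{L*})$. Then
\[
\Delta_N\to\Delta_*>0,\qquad \Gamma_N:=\Theta_N^*R_{f|p}\Theta_N\to\Gamma_*,\qquad
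G_N:=\Theta_N^*(I_L\otimes R_N^{-1})\Theta_N\to G_*.
\]
\end{itemize}
The law of large numbers in (A2) is used tacitly in \cite[Section II-B]{TL}. It holds for any stationary ergodic input.

\medskip
\noindent\textbf{Notations.} We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms. For a random variable $F$, we put $F^\circ=F-\ex F$ and $\|F\|_4=(\ex|F|^4)^{1/4}$. The letter $\kappa$ denotes positive constants independent of $N$ and of the complex variable $z$, and $N$ is always taken large enough. We set
\[
\varphi(\tau)=(1-c_*)\tau+\frac{c_*}{\tau},\qquad
\tau_+=\sqrt{\frac{c_*}{1-c_*}},\qquad \sigma_+=\varphi(\tau_+)=2\sqrt{c_*(1-c_*)}.
\]
The function $\varphi$ is strictly increasing on $[\tau_+,\infty)$, and takes the value $1$ there at $\tau=\max(1,\tau_+^2)$.

\medskip
\noindent\textbf{Basic tools.} Let $n_-(H)$ be the number of negative eigenvalues of a Hermitian matrix $H$. It is invariant under congruence. If $H_0$ is a principal submatrix obtained by deleting $q$ rows and columns, then $n_-(H_0)\le n_-(H)\le n_-(H_0)+q$. If $H_0>0$, then $H$ and the Schur complement of $H_0$ have the same $n_-$ (see \cite{HJ}).

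Let $\Xi$ be an $m\times(N+2L-1)$ matrix, $m\le N$, with i.i.d. $\mathcal N_c(0,1/N)$ entries. Each moment of $\|\Xi\|$ is bounded in $N$, and $\limsup\|\Xi\|\le\kappa$ almost surely \cite[Section 4.4]{V}. If $F(\Xi)$ is locally Lipschitz with a polynomially bounded gradient, then
\begin{equation}\label{eq:tools}
\ex\big[\overline{\Xi}_{an}F\big]=\frac1N\,\ex\Big[\frac{\partial F}{\partial\Xi_{an}}\Big],\qquad\qquad
\|F^\circ\|_4\le\frac{\kappa}{\sqrt N}\,\big\|\,|\nabla F|\,\big\|_4 .
\end{equation}
The first formula is Gaussian integration by parts. The second follows, for real $F$, by applying the Poincar\'e inequality $\operatorname{Var}F\le\kappa N^{-1}\ex|\nabla F|^2$ to both terms of $\ex(F^\circ)^4=\operatorname{Var}((F^\circ)^2)+(\operatorname{Var}F)^2$; see \cite{PS} for these two tools. By the Borel--Cantelli lemma, $\|F_N\|_4=O(N^{-1/2})$ implies $F_N\to0$ almost surely.

\section{The canonical correlation coefficients}

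\subsection{Preliminary results}

The following facts apply to every series considered below, with $M$ replaced by its dimension. The lemma is proved in the Appendix.

\begin{lemma}\label{le:rank}
Let $ML\le N$, and let the samples have a joint density. Almost surely, $Y_p$ and $Y_f$ have rank $ML$, and exactly $(2ML-N)_+$ of the $\sigma_k(y)$ are equal to $1$.
\end{lemma}

For $\sigma>0$, define
\[
J_\sigma=\begin{pmatrix}\sigma I_N&I_N\\ I_N&\sigma I_N\end{pmatrix},\qquad
H_y(\sigma)=\diag(Y_p,Y_f)\,J_\sigma\,\diag(Y_p,Y_f)^*
=\begin{pmatrix}\sigma Y_pY_p^*&Y_pY_f^*\\ Y_fY_p^*&\sigma Y_fY_f^*\end{pmatrix}.
\]
Orthonormalizing the rows of $Y_p$ and those of $Y_f$ is a congruence, after which the eigenvalues are $\sigma\pm\sigma_k(y)$, $k\le ML$. Hence $H_y(\sigma)$ is singular exactly when $\sigma$ is one of the $\sigma_k(y)$, and
\begin{equation}\label{eq:count}
n_-(H_y(\sigma))=\#\{k:\sigma_k(y)>\sigma\}.
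\end{equation}

\subsection{In the absence of signal}\label{sec:noise}

Let $\xi_1,\ldots,\xi_{N+2L-1}$ be the columns of $\Xi$, and assume that $c_N:=mL/N\to c_*$. Let $W_p,W_f$ be the past and future matrices of $\xi$, and put $X=\diag(W_p,W_f)$. The block rows of $X$ are $\Xi E_j$, $0\le j<2L$. Here the deterministic matrix $E_j$ selects the columns $j+1,\ldots,j+N$ and places them in the left half if $j<L$, in the right half otherwise. Thus $\|E_j\|=1$, and $E_j^*E_j$ equals $\diag(I_N,0)$ or $\diag(0,I_N)$ accordingly.

Fix $\sigma\in(0,1]$, on which constants may depend, and write $J=J_\sigma$. Its eigenvalues are $\mu_\pm=\sigma\pm1$. We define
\[
H=H_\xi(\sigma)=XJX^*,\quad Q(z)=(H-z)^{-1},\quad S(z)=I-JX^*Q(z)X,\quad
\alpha(z)=\frac1{2N}\ex\Tr Q(z),
\]
and the rational function
\[
\zeta_c(w)=cw+\frac12\sum_\pm\frac{\mu_\pm w}{w-\mu_\pm},
\]
in which a term with $\mu_-=0$ is omitted.

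\subsubsection{Evaluation of $\ex S$ by the integration by parts formula}

\begin{proposition}\label{prop:ipp}
Let $|z|\le1$ and $\eta=\im z>0$. For every deterministic matrix $T$,
\begin{align}
\|\Tr(TS^\circ)\|_4&\le\kappa\|T\|_F\,N^{-1/2}\eta^{-2},\label{eq:var}\\
\big|\Tr T\big(\ex S-(I+\alpha J)^{-1}\big)\big|&\le\kappa\|T\|_F\,N^{-3/2}\eta^{-5}.\label{eq:mean}
\end{align}
Moreover,
\begin{equation}\label{eq:scalar}
|\zeta_{c_N}(-1/\alpha)-z|\le\kappa N^{-2}\eta^{-6}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\|Q\|\le1/\eta$, $dQ=-Q\,(dH)\,Q$ and $\|dX\|_F\le\sqrt{2L}\,\|d\Xi\|_F$. The product rule gives
\[
\|dQ\|_F+\|dS\|_F\le\kappa(1+\|\Xi\|)^3\eta^{-2}\|d\Xi\|_F .
\]
So \eqref{eq:tools} yields \eqref{eq:var}, and the same bound for $Q$. Let $Q_{jl}$ be the $m\times m$ blocks of $Q$, and put $q_{jl}=N^{-1}\Tr Q_{jl}$. The bound for $Q$ gives
\begin{equation}\label{eq:varq}
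\|q_{jl}^\circ\|_4\le\kappa N^{-1}\eta^{-2}.
\end{equation}

Write $\partial_{an}=\partial/\partial\Xi_{an}$. Then $X^*=\sum_{a,n}\overline\Xi_{an}(\partial_{an}X)^*$ and $\partial_{an}(QX)=Q(\partial_{an}X)S$. Integration by parts therefore gives
\begin{equation}\label{eq:ipp}
I-\ex S=J\,\ex[X^*QX]=J\,\ex[\Phi S],\qquad
\Phi=\frac1N\sum_{a,n}(\partial_{an}X)^*Q\,(\partial_{an}X)=\sum_{j,l}q_{jl}E_j^*E_l .
\end{equation}

Two transformations preserving the law of $\Xi$ determine $\ex\Phi$. The modulation $\xi_n\mapsto e^{\ii n\theta}\xi_n$ multiplies block row $j$ of $X$ by $e^{\ii j\theta}$, and multiplies $X$ on the right by a diagonal unitary matrix commuting with $J$. It changes $q_{jl}$ into $e^{\ii(j-l)\theta}q_{jl}$, so $\ex q_{jl}=0$ for $j\ne l$. The reversal $\xi_n\mapsto\xi_{N+2L-n}$ reverses the order of the block rows and of the columns of $X$. The column reversal commutes with $J$, so $\ex q_{jj}$ is unchanged by $j\mapsto2L-1-j$. It follows that $\sum_{j<L}\ex q_{jj}=\sum_{j\ge L}\ex q_{jj}=\alpha$, and hence that $\ex\Phi=\alpha I$. Equation \eqref{eq:ipp} becomes
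\[
\ex S-(I+\alpha J)^{-1}=-(I+\alpha J)^{-1}J\sum_{j,l}E_j^*E_l\,\ex[q_{jl}^\circ S^\circ].
\]
By Jensen's inequality, $\im\alpha\ge c_N\eta\,\ex[(1+\|H\|)^{-2}]\ge\eta/\kappa$. Hence $\|(I+\alpha J)^{-1}J\|\le1/\im\alpha\le\kappa/\eta$. The Cauchy--Schwarz inequality, \eqref{eq:var} and \eqref{eq:varq} now prove \eqref{eq:mean}.

Finally, $\Tr S=2N-\Tr(QH)=2N-2mL-z\Tr Q$. For $T=I/(2N)$, \eqref{eq:mean} thus reads
\[
\Big|c_N+z\alpha-\frac12\sum_\pm\frac{\alpha\mu_\pm}{1+\alpha\mu_\pm}\Big|\le\kappa N^{-2}\eta^{-5}.
\]
Division by $|\alpha|\ge\eta/\kappa$ gives \eqref{eq:scalar}.
\end{proof}

\subsubsection{Almost sure localisation of the coefficients}

Suppose that a real number $w_*$ satisfies
\begin{equation}\label{eq:root}
\zeta_{c_*}(w_*)=0,\qquad\zeta_{c_*}'(w_*)>0 .
\end{equation}
The implicit function theorem gives a holomorphic solution $g(c,z)$ of $\zeta_c(g)=z$ near $(c_*,0)$. It satisfies $g(c_*,0)=w_*$ and is real for real arguments. Put $g_N=g(c_N,\cdot)$. For $\epsilon>0$ small enough, $|g_N'|\le\kappa$ and $\operatorname{Re}g_N'\ge1/\kappa$ on the disc $|z|\le4\epsilon$. In particular, $\im g_N(z)\ge\im z/\kappa$ on the upper half of this disc. Let
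\[
\mathcal U_N=\{z:\ |z|\le2\epsilon,\ \im z\ge N^{-1/10}\}.
\]

\begin{lemma}\label{le:stab}
Under \eqref{eq:root}, we have $|\alpha(z)+1/g_N(z)|\le\kappa N^{-2}(\im z)^{-8}$ on $\mathcal U_N$.
\end{lemma}

\begin{proof}
For non-real $w,w'$,
\[
\zeta_c(w)-\zeta_c(w')=(w-w')\Big(c-\frac12\sum_\pm\frac{\mu_\pm^2}{(w-\mu_\pm)(w'-\mu_\pm)}\Big).
\]
Taking $w'=\bar w$ shows that $\frac12\sum_\pm\mu_\pm^2|w-\mu_\pm|^{-2}<c$ whenever $w$ and $\zeta_c(w)$ both lie in the upper half-plane $\mathbb C^+$. By the same identity and the Cauchy--Schwarz inequality, a point of $\mathbb C^+$ therefore has at most one preimage in $\mathbb C^+$.

Let $z\in\mathcal U_N$, $\eta=\im z$, $w=-1/\alpha(z)\in\mathbb C^+$ and $z'=\zeta_{c_N}(w)$. By \eqref{eq:scalar}, $|z'-z|\le\kappa N^{-2}\eta^{-6}<\eta$. So $z'\in\mathbb C^+$ and $|z'|\le4\epsilon$, and uniqueness gives $w=g_N(z')$. Hence $|w-g_N(z)|\le\kappa N^{-2}\eta^{-6}$. The lemma follows because $|w|\ge\eta$ and $|g_N(z)|\ge\eta/\kappa$.
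\end{proof}

The next lemma turns such an estimate into a spectral gap.

\begin{lemma}\label{le:gap}
Let $\mathcal A_N$ be either $H$ or $W_p^*W_p+W_f^*W_f$. Let $h_N$ be holomorphic and uniformly bounded on $|z|<4\epsilon$, and real on the real axis. If
\[
\Big|\frac1{2N}\ex\Tr(\mathcal A_N-z)^{-1}-h_N(z)\Big|\le\kappa N^{-2}(\im z)^{-8}\qquad\text{on }\mathcal U_N,
\]
then the distance $d_N$ from $0$ to the spectrum of $\mathcal A_N$ satisfies $\liminf d_N\ge\epsilon$ almost surely.
\end{lemma}

\begin{proof}
Put $\eta=N^{-1/10}$ and take $x\in[-\epsilon,\epsilon]$. Consider the divided difference at the twelve points $z_j=x+\ii j\eta$, $j=\pm1,\ldots,\pm6$:
\[
\mathcal D\psi=\sum_j\frac{\psi(z_j)}{\prod_{l\ne j}(z_j-z_l)} .
\]
By the residue theorem, $\mathcal Dh_N=\frac1{2\pi\ii}\oint_{|z|=3\epsilon}h_N(z)\prod_j(z-z_j)^{-1}dz=O(1)$. The difference in the hypothesis is $O(N^{-2}\eta^{-8})=O(\eta^{12})$ at each $z_j$, by conjugation when $j<0$. The coefficients of $\mathcal D$ are $O(\eta^{-11})$, so this difference contributes $O(\eta)$. Since $\mathcal D$ sends $(\lambda-z)^{-1}$ to $\prod_j(\lambda-z_j)^{-1}$, we obtain, uniformly in $x$,
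\[
\ex\sum_{\lambda}\ \prod_{j=1}^6\frac1{(\lambda-x)^2+j^2\eta^2}\le\kappa N,
\]
where $\lambda$ runs over the eigenvalues of $\mathcal A_N$. The expected number of eigenvalues in $[x-\eta,x+\eta]$ is thus at most $\kappa N\eta^{12}=\kappa\eta^2$. Covering $[-\epsilon,\epsilon]$ by $O(1/\eta)$ such intervals gives $\mathbb P(d_N\le\epsilon)=O(\eta)$. Therefore $\liminf\ex d_N\ge\epsilon$.

By Weyl's inequality, $d_N$ is locally Lipschitz in $\Xi$, with gradient at most $\kappa\|\Xi\|$. So $d_N^\circ\to0$ almost surely by \eqref{eq:tools}.
\end{proof}

\begin{proposition}\label{prop:noise}
Let $c_*\ne1/2$ and $\sigma\in(\sigma_+,1)$. Almost surely, for $N$ large enough,
\[
\|H_\xi(\sigma)^{-1}\|\le\kappa\qquad\text{and}\qquad n_-(H_\xi(\sigma))=(2mL-N)_+ .
\]
\end{proposition}

\begin{proof}
Let $\mathcal I=(\sigma_+,1]$ if $c_*<1/2$, and $\mathcal I=(\sigma_+,1)$ if $c_*>1/2$. For $\sigma\in\mathcal I$, write $\sigma=\varphi(\tau)$ with $\tau>\tau_+$, and set
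\begin{equation}\label{eq:w}
p_\pm=(1-c_*)\tau\pm c_*,\qquad w_*=-\frac{p_+p_-}{c_*\tau}.
\end{equation}
If $c_*<1/2$, then $\tau>\tau_+>\tau_+^2$, so $p_->0$. If $c_*>1/2$, then $\sigma<1$ gives $\tau<\tau_+^2$, so $p_-<0$. In both cases $w_*\neq0$. From $\mu_\pm=p_\pm(\tau\pm1)/\tau$ we get $\mu_\pm-w_*=p_\pm/c_*\ne0$, and therefore
\begin{equation}\label{eq:key}
\frac{\mu_\pm}{\mu_\pm-w_*}=c_*\Big(1\pm\frac1\tau\Big).
\end{equation}
It follows that $\zeta_{c_*}(w_*)=0$ and $\zeta_{c_*}'(w_*)=c_*-c_*^2(1+\tau^{-2})=c_*\varphi'(\tau)>0$. As $w_*\neq0$, Lemmas \ref{le:stab} and \ref{le:gap} apply with $h_N=-1/g_N$ and $\epsilon$ small. They give the bound on $\|H_\xi(\sigma)^{-1}\|$.

We have $\|H_\xi(\sigma')-H_\xi(\sigma)\|\le|\sigma'-\sigma|\,\|X\|^2$. Each point of $\mathcal I$ thus has a deterministic neighbourhood that, almost surely for $N$ large, contains no $\sigma_k(\xi)$. The same then holds for every compact subset of $\mathcal I$. By \eqref{eq:count}, this finishes the case $c_*<1/2$.

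Let $c_*>1/2$. By Lemma \ref{le:rank}, it remains to keep the coefficients different from $1$ away from $1$. We use the same two lemmas at $\sigma=1$. There $H=WW^*$ with $W=(W_p^T,W_f^T)^T$, and $\zeta_c(w)=cw+w/(w-2)$. Condition \eqref{eq:root} holds at $w_*=0$, and $g_N(0)=0$. The equation $\zeta_{c_N}(g_N)=z$ shows that
\[
h_N(z):=-\frac1{g_N(z)}+\frac{c_N-1/2}{z}=\frac{g_N(z)}{2z\,(2-g_N(z))},
\]
which is holomorphic and uniformly bounded near $0$. The matrix $WW^*$ has $2mL-N$ more zero eigenvalues than $W^*W$, so
\[
\frac1{2N}\ex\Tr(W^*W-z)^{-1}=\alpha(z)+\frac{c_N-1/2}{z}.
\]
Lemmas \ref{le:stab} and \ref{le:gap} give $W^*W\ge(\epsilon/2)I$ almost surely for $N$ large. (This bound is also a case of the theorem of \cite{L}.)

The projections $\Pi_p^\xi,\Pi_f^\xi$ associated with $W_p,W_f$ satisfy $\|X\|^2(\Pi_p^\xi+\Pi_f^\xi)\ge W^*W$. If $\sigma_k(\xi)<1$, $k\le mL$, the difference of the two corresponding unit canonical vectors is an eigenvector of $\Pi_p^\xi+\Pi_f^\xi$ with eigenvalue $1-\sigma_k(\xi)$. Hence $1-\sigma_k(\xi)\ge\epsilon/(2\|X\|^2)\ge1/\kappa$.
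\end{proof}

\subsubsection{The change of threshold}

\begin{proposition}\label{prop:iso}
Let $c_*<1/2$, $\tau\in(\tau_+,1)$, $\sigma=\varphi(\tau)$ and $\beta=p_+p_-/\tau^2>0$. For each $N$, let $(b_N,b_N')$ be a pair of unit vectors of $\mathbb C^{2N}$, independent of $\Xi$. Then
\[
b_N^*\big(J_\sigma-J_\sigma X^*H^{-1}XJ_\sigma-\beta J_\tau\big)b_N'\to0\quad\text{almost surely.}
\]
\end{proposition}

\begin{proof}
Take $w_*$ as in \eqref{eq:w}, and fix a small $\eta>0$. By Lemma \ref{le:stab}, $\alpha(\ii\eta)\to-1/g(c_*,\ii\eta)$. Apply \eqref{eq:var} and \eqref{eq:mean} conditionally on $(b_N,b_N')$, with $T=Jb_N'b_N^*$. The bounds are uniform in these vectors, so
\[
b_N^*\Big(S(\ii\eta)-\big(I-J/g(c_*,\ii\eta)\big)^{-1}\Big)Jb_N'\to0\quad\text{almost surely.}
\]
By Proposition \ref{prop:noise}, $\|S(\ii\eta)-S(0)\|\le2\eta\|X\|^2\|H^{-1}\|^2\le\kappa\eta$ almost surely for $N$ large. Letting $\eta\to0$ along a sequence, we get
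\[
b_N^*\big(S(0)J-(I-J/w_*)^{-1}J\big)b_N'\to0\quad\text{almost surely.}
\]
Here $S(0)J=J-JX^*H^{-1}XJ$. By \eqref{eq:key}, the matrix $(I-J/w_*)^{-1}J$ acts on the two eigenspaces of $J$ as $-w_*c_*(1\pm1/\tau)=\beta(\tau\pm1)$. It is therefore $\beta J_\tau$.
\end{proof}

\subsection{In the presence of signal}

Put $d=P+K$ and $m=M-d$. Choose a deterministic unitary matrix $U_N$ such that the last $m$ rows of $U_NR_N^{-1/2}(C_N,D_N)$ vanish, and write
\[
U_NR_N^{-1/2}y_n=\begin{pmatrix}\tilde y_n\\ \sqrt N\,\xi_n\end{pmatrix},\qquad \tilde y_n\in\mathbb C^d .
\]
This transformation preserves the row spaces of $Y_p$ and $Y_f$. The series $\xi$ is as in Section \ref{sec:noise}, and is independent of $\tilde y$. Let $Z_p,Z_f$ be the past and future matrices of $\tilde y$, each with its rows orthonormalized, and put $Z=\diag(Z_p,Z_f)$. Then $H_y(\sigma)$ is congruent to
\begin{equation}\label{eq:block}
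\begin{pmatrix}H_\xi(\sigma)&XJ_\sigma Z^*\\ ZJ_\sigma X^*&ZJ_\sigma Z^*\end{pmatrix},
\end{equation}
whose lower right block has the fixed size $2dL$.

\begin{proposition}\label{prop:signal}
\begin{enumerate}
\item If $c_*>1/2$ and $\sigma\in(\sigma_+,1)$, then almost surely, for $N$ large enough, the only $\sigma_k(y)$ above $\sigma$ are the $2ML-N$ coefficients equal to $1$.
\item If $c_*<1/2$, then for each fixed $k$,
\[
\max(\sigma_k(y),\sigma_+)-\varphi\big(\max(\sigma_k(\tilde y),\tau_+)\big)\to0\quad\text{almost surely.}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
1) By \eqref{eq:block} and Proposition \ref{prop:noise}, $n_-(H_y(\sigma))\le2mL-N+2dL=2ML-N$. The claim follows from \eqref{eq:count} and Lemma \ref{le:rank}.

2) Let $\tau\in(\tau_+,1)$ and $\sigma=\varphi(\tau)$. By Proposition \ref{prop:noise}, $H_\xi(\sigma)>0$ almost surely for $N$ large. By Proposition \ref{prop:iso}, applied to the columns of $Z^*$, its Schur complement in \eqref{eq:block} is $\beta ZJ_\tau Z^*+o(1)$. Thus, almost surely for $N$ large,
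\begin{equation}\label{eq:transfer}
\#\{l:\sigma_l(y)>\varphi(\tau)\}=n_-\big(ZJ_\tau Z^*+o(1)\big).
\end{equation}
The eigenvalues of $ZJ_\tau Z^*$ are $\tau\pm\sigma_l(\tilde y)$, $l\le dL$.

Fix an outcome for which \eqref{eq:transfer} holds for every rational $\tau\in(\tau_+,1)$. Consider any subsequence along which $\sigma_k(y)\to\gamma$ and $\sigma_k(\tilde y)\to\tilde\gamma$. If $\tau<\tilde\gamma$, the right side of \eqref{eq:transfer} is eventually at least $k$, so $\gamma\ge\varphi(\tau)$. If $\tau>\tilde\gamma$, it is eventually less than $k$, so $\gamma\le\varphi(\tau)$. Now $\gamma,\tilde\gamma\le1$, and $\varphi$ is an increasing homeomorphism from $[\tau_+,1]$ onto $[\sigma_+,1]$. Hence $\max(\gamma,\sigma_+)=\varphi(\max(\tilde\gamma,\tau_+))$.
\end{proof}

To state the theorem we recall the objects of \cite{TL}. Let $\Omega_*=\Delta_*^{-1}\Gamma_*\Delta_*^{-1}$ and
\[
F_*=\Omega_*^*\,(I_r+\Delta_*^{-1}G_*^{-1}\Delta_*^{-1})^{-1}\,\Omega_*\,(I_r+\Delta_*^{-1}G_*^{-1}\Delta_*^{-1})^{-1}.
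\]
For $x\ge\sigma_+^2$, $x\ne1$, let
\[
\tilde t_*(x)=\frac{x-2(1-c_*)+\sqrt{x(x-\sigma_+^2)}}{2x(1-x)},\qquad
t_*(x)=\frac{(2c_*-1)x+\sqrt{x(x-\sigma_+^2)}}{2c_*x(1-x)},
\]
and
\[
f_*(x)=x\Big(\frac{\tilde t_*(x)}{(1-c_*)t_*(x)}\Big)^2,
\]
extended by continuity at $x=1$. The next two lemmas identify these objects. Both are direct calculations, given in the Appendix.

\begin{lemma}\label{le:F}
The eigenvalues $\lambda_1(F_*)\ge\lambda_2(F_*)\ge\cdots$, followed by zeros, lie in $[0,1)$, and at most $P$ of them are nonzero. For each $k$, $\sigma_k(\tilde y)^2\to\lambda_k(F_*)$ almost surely.
\end{lemma}

\begin{lemma}\label{le:f}
For $\tau\ge\tau_+$, we have $f_*(\varphi(\tau)^2)=\tau^2$.
\end{lemma}

\begin{theorem}[Tieplova and Loubaton \cite{TL}]\label{th:main}
Assume (A1)--(A3), and consider the equation
\begin{equation}\label{eq:det}
\det\big(f_*(x)I_r-F_*\big)=0,\qquad x\in(4c_*(1-c_*),1).
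\end{equation}
\begin{enumerate}
\item The function $f_*$ is strictly increasing on $[4c_*(1-c_*),1]$. Its value at the left end is $\frac{c_*}{1-c_*}$. Its value at $1$ is $1$ if $c_*\le\frac12$, and $\big(\frac{c_*}{1-c_*}\big)^2$ if $c_*>\frac12$.
\item Let $c_*\ge\frac12$. Then \eqref{eq:det} has no solution. For each $\delta\in(0,1)$, almost surely for $N$ large enough, the spectrum of $\Pi_p\Pi_f$ lies in $[0,4c_*(1-c_*)+\delta]\cup\{1\}$, and $1$ has multiplicity $(2ML-N)_+$. If $c_*>\frac12$, no other eigenvalue tends to $1$. If $c_*=\frac12$, the interval $[1-\delta,1]$ contains almost surely at most $(\sqrt\delta+o(1))N$ eigenvalues, so that only $o(N)$ eigenvalues can tend to $1$.
\item Let $c_*<\frac12$, and let $s$ be the number of eigenvalues of $F_*$ strictly above $\frac{c_*}{1-c_*}$. Then $s\le P$, and \eqref{eq:det} has $s$ solutions counted with multiplicity, namely
\[
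\rho_{k,*}=\varphi\big(\sqrt{\lambda_k(F_*)}\big)^2,\qquad 1\le k\le s.
\]
The $s$ largest eigenvalues of $\Pi_p\Pi_f$ tend almost surely to $\rho_{1,*},\ldots,\rho_{s,*}$. For each $\delta>0$, almost surely for $N$ large enough, all the others lie in $[0,4c_*(1-c_*)+\delta]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 1) follows from Lemma \ref{le:f} and the properties of $\varphi$. A point $x$ solves \eqref{eq:det} exactly when $f_*(x)$ is an eigenvalue of $F_*$, and these eigenvalues lie in $[0,1)$. If $c_*\ge1/2$, then $f_*\ge1$ and there is no solution. If $c_*<1/2$, then $f_*$ maps $(\sigma_+^2,1)$ bijectively onto $(\tau_+^2,1)$, and the solutions are the $\rho_{k,*}$. The rest of item 3) is Proposition \ref{prop:signal} combined with Lemma \ref{le:F}, for $k=1,\ldots,s+1$.

For $c_*>1/2$, the rest of item 2) is again Proposition \ref{prop:signal}. For $c_*=1/2$, the localisation is trivial and Lemma \ref{le:rank} gives the multiplicity. To count the eigenvalues in $[1-\delta,1]$, take $\theta\in(\sqrt\delta,1)$. Append independent standard Gaussian white noise coordinates to $y$, to obtain a series $y'$ whose dimension satisfies $M'L/N\to c'=(1+\theta)/2$. Choose $\sigma>0$ with $4c'(1-c')=1-\theta^2<\sigma^2<1-\delta$. As $H_y(\sigma)$ is a principal submatrix of $H_{y'}(\sigma)$, Proposition \ref{prop:signal} applied to $y'$ gives, almost surely for $N$ large,
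\[
\#\{k:\sigma_k(y)^2\ge1-\delta\}\le n_-(H_y(\sigma))\le n_-(H_{y'}(\sigma))=2M'L-N=(\theta+o(1))N .
\]
Letting $\theta$ decrease to $\sqrt\delta$ along a sequence completes the proof.
\end{proof}

\begin{remark}
Item 2) is slightly sharper than in \cite{TL}, where the multiplicity of $1$ is given up to $O(1)$, and $o(N)$ further eigenvalues may tend to $1$ even when $c_*>1/2$. The positive part in $(2ML-N)_+$ matters only for $c_*=1/2$, where $2ML-N$ can be negative.
\end{remark}

\section{Conclusion}

When $c_*<1/2$, the pure noise coordinates act on the largest canonical correlation coefficients only through the change of threshold $\tau\mapsto\varphi(\tau)$. Proposition \ref{prop:signal}, which expresses this fact, uses only that the signal is independent of the noise and stays in a deterministic subspace of fixed dimension. The state-space structure and the limits in (A3) serve to identify the coefficients of $\tilde y$. In particular, we recover the criterion of \cite{TL}: the number of outliers is $P$ precisely when $c_*<1/2$ and $\lambda_P(F_*)>c_*/(1-c_*)$.

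\appendix

\subsection{Proof of Lemma \ref{le:rank}}

For $\ell\in\{L,2L\}$, we show that $(y_1^\ell,\ldots,y_N^\ell)$ has almost surely rank $\min(\ell M,N)$. Its minors are polynomials in the samples, so one example of maximal rank suffices. Let $y_{\ell a}$ be the $a$-th canonical basis vector for $1\le a\le M$, and let all other samples be $0$. For $n\le\ell M$, the window $n,\ldots,n+\ell-1$ contains exactly one index $\ell a$, and the pair $(a,\ell a-n)$ determines $n$. The first $\min(\ell M,N)$ columns are therefore distinct canonical basis vectors.

The case $\ell=L$ gives the rank of $Y_p$ and, after a time shift, that of $Y_f$. The case $\ell=2L$ shows that the sum of their row spaces has dimension $\min(2ML,N)$. Their intersection thus has dimension $(2ML-N)_+$, and this is the number of coefficients equal to $1$. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{le:F}}

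We have $\tilde y_n=\Psi_N(x_n^T,i_n^T)^T+e_n$, where $\Psi_N$ is a bounded $d\times d$ matrix and the $e_n$ are i.i.d. $\mathcal N_c(0,I_d)$, independent of the signal. The empirical covariance matrix of $\tilde y_n^{2L}$ has fixed size, and differs from the true one by $o(1)$ almost surely. For the signal terms, this is (A2). The centred noise terms are averages of finitely dependent variables, with fourth moments $O(N^{-2})$. Given the signal, the cross terms are centred Gaussian with variance $O(1/N)$. The Borel--Cantelli lemma applies to both.

The true covariance of $\tilde y_n^L$ lies between $I$ and $\kappa I$. So $\sigma_k(\tilde y)$ differs by $o(1)$ from the $k$-th true canonical correlation coefficient between $\tilde y_n^L$ and $\tilde y_{n+L}^L$. As $\xi$ is white and independent of $\tilde y$, the nonzero true coefficients of $\tilde y$ are those of $y$. Their squares are the nonzero eigenvalues of $R_{f|p}^*R_y^{-1}R_{f|p}R_y^{-1}$, where
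\[
R_y=I_L\otimes R_N+\Theta_N\Delta_N^2\Theta_N^*,\qquad R_{f|p}=\Theta_N\Gamma_N\Theta_N^* .
\]
The identity $R_y(I_L\otimes R_N^{-1})\Theta_N=\Theta_N(I_r+\Delta_N^2G_N)$ gives
\[
\Lambda_N:=\Theta_N^*R_y^{-1}\Theta_N=(\Delta_N^2+G_N^{-1})^{-1}\longrightarrow\Lambda_*=(\Delta_*^2+G_*^{-1})^{-1},
\]
where $G_*>0$ by (A1). The squared coefficients are thus the nonzero eigenvalues of $\Gamma_N^*\Lambda_N\Gamma_N\Lambda_N$. This matrix tends to $\Gamma_*^*\Lambda_*\Gamma_*\Lambda_*=\Delta_*F_*\Delta_*^{-1}$. This proves the convergence, and shows that the eigenvalues of $F_*$ are real and nonnegative.

The matrix $\Delta_N^{-1}\Gamma_N\Delta_N^{-1}$ is the cross-covariance of two vectors with covariance $I_r$. Hence $\|\Omega_*\|\le1$ and $\|F_*\|<1$. Finally, $u_{n+L}^L$ is a linear function of $x_{n+L}\in\mathbb C^P$ and of inputs uncorrelated with $u_n^L$. So $R_{f|p}$ has rank at most $P$, and the same holds for $\Gamma_*$ and $F_*$. \hfill$\blacksquare$

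\subsection{Proof of Lemma \ref{le:f}}

Put $\sigma=\varphi(\tau)$ and $x=\sigma^2$, and suppose that $x\ne1$. Then $\tau\sigma-1=(1-c_*)(\tau^2-1)\ne0$. Since $\tau\ge\tau_+$, we have $\sqrt{x(x-\sigma_+^2)}=\sigma\big((1-c_*)\tau-c_*/\tau\big)$. The numerators of $\tilde t_*(x)$ and $t_*(x)$ are therefore $2(1-c_*)(\tau\sigma-1)$ and $2c_*\sigma(\tau\sigma-1)/\tau$. Hence $\tilde t_*(x)/t_*(x)=(1-c_*)\tau/\sigma$, and $f_*(x)=\tau^2$. The case $x=1$ follows by continuity. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{TL} D. Tieplova and P. Loubaton, ``On the largest singular values of certain large random matrices with application to the estimation of the minimal dimension of the state-space representations of high-dimensional time series,'' arXiv:2110.11627, 2021.

\bibitem{L} P. Loubaton, ``On the almost sure location of the singular values of certain Gaussian block-Hankel large random matrices,'' \emph{J. Theoret. Probab.}, vol. 29, 2016.

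\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, ``A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group,'' \emph{Ann. of Math.}, vol. 162, pp. 711--775, 2005.

\bibitem{PS} L. Pastur and M. Shcherbina, \emph{Eigenvalue Distribution of Large Random Matrices}. American Mathematical Society, 2011.

\bibitem{W} K. W. Wachter, ``The limiting empirical measure of multiple discriminant ratios,'' \emph{Ann. Statist.}, vol. 8, pp. 937--957, 1980.

\bibitem{TLP} D. Tieplova, P. Loubaton and L. Pastur, ``On the limit distribution of the canonical correlation coefficients between the past and the future of a high-dimensional white noise,'' in \emph{Proc. IEEE ICASSP}, 2020.

\bibitem{BHPZ} Z. Bao, J. Hu, G. Pan and W. Zhou, ``Canonical correlation coefficients of high-dimensional Gaussian vectors: finite rank case,'' \emph{Ann. Statist.}, vol. 47, pp. 612--640, 2019.

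\bibitem{BG} A. Bykhovskaya and V. Gorin, ``High-dimensional canonical correlation analysis,'' arXiv:2306.16393.

\bibitem{Y} F. Yang, ``Sample canonical correlation coefficients of high-dimensional random vectors: local law and Tracy--Widom limit,'' arXiv:2002.09643.

\bibitem{MY} Z. Ma and F. Yang, ``Sample canonical correlation coefficients of high-dimensional random vectors with finite rank correlations,'' arXiv:2102.03297.

\bibitem{DHL} H. Du, H. Hu and S. Lepsveridze, ``Optimal spectral algorithms for correlated two-view models in high dimensions,'' arXiv:2605.19364, 2026.

\bibitem{SC} J. W. Silverstein and S.-I. Choi, ``Analysis of the limiting spectral distribution of large dimensional random matrices,'' \emph{J. Multivariate Anal.}, vol. 54, pp. 295--309, 1995.

\bibitem{BS} Z. D. Bai and J. W. Silverstein, ``No eigenvalues outside the support of the limiting spectral distribution of large-dimensional sample covariance matrices,'' \emph{Ann. Probab.}, vol. 26, pp. 316--345, 1998.

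\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed. Cambridge University Press, 2013.

\bibitem{V} R. Vershynin, \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
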